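\documentclass[twocolumn,amsmath,amssymb,prb]{revtex4}
\begin{document}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Rigorous error bounds for path-integral simulations from the
thermodynamic and direct energy estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Predescu, Sabo, Doll, and Freeman proposed the agreement of the
thermodynamic (T-method) and direct (H-method) energy estimators as a
necessary, but not sufficient, test of convergence. We prove that the
test is sufficient for the trapezoidal Trotter method. For any number $P$
of time slices, any temperature, and any number of particles, the exact
free energy obeys $F_P\le F\le F_P+E^H_P-E^T_P$. The coefficient of the
estimator gap cannot be lowered. The gap also bounds the relative entropy
between the simulated and exact states, and it leads to explicit
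second-order error bounds for coordinate averages and for the total
energy. The bounds contain only simulated averages and allow singular
repulsive cores. For a class of potentials that includes Lennard-Jones
clusters, we prove that all moments of both estimators are bounded
uniformly in $P$, that the gap is asymptotically three times the
free-energy error, and that the leading error coefficient of the H-method
is exponentially small at low temperature.
\end{abstract}

\maketitle

\section{Introduction}

A path-integral simulation with finitely many path variables carries a
statistical error and a discretization error.\cite{Cep95,Cer26} The first
is estimated from the simulation itself. The second is usually judged by
adding path variables until the results stop changing, a procedure that
gives no guarantee.

Predescu, Sabo, Doll, and Freeman\cite{PSDF} (PSDF) studied the T-method
and H-method energy estimators of Ref.~\onlinecite{Pre02}. They argued
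that both have finite variance for sufficiently smooth potentials, and
they recommended comparing the two as a check on convergence. They also
warned that agreement is not a sufficient criterion. Their simulations of
a hydrogen cluster left a further question open, namely why the H-method
energy is so much the more accurate one for the trapezoidal Trotter
method. Subsequent work produced finite-difference estimators and extended
them to heat capacities and fourth-order propagators.\cite{Pre03,Yam05}

What is known about the discretization error falls into three groups.
First, formal expansions give the leading error in terms of the
mean-square force.\cite{Tak84,Pre04} Perturbed path-integral methods use
such terms to correct a simulation and to estimate its
convergence,\cite{Pol16} but the remainder is not bounded. Second, there
are rigorous \emph{a priori} estimates. Ichinose and Tamura\cite{Ich04}
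proved second-order convergence for smooth potentials of polynomial
growth. Ye and Zhou\cite{Ye} obtained second-order bounds for partition
functions and thermal averages in one dimension, with explicit constants,
assuming a bounded second derivative. Neither result admits a
Lennard-Jones core. Third, there are inequalities. The Trotter free energy
is a lower bound,\cite{Gol65} and Schweizer \emph{et al.}\cite{Sch81}
combined lower bounds from discretized path integrals with variational
upper bounds. The latter require a trial system, and those based on
Gaussian smearing of the potential\cite{Fey86} are infinite for an
$r^{-12}$ repulsion.

In Section II, we show that the two estimators already contain a rigorous
error bound. We treat the free energy, the density operator, coordinate
averages, and the total energy. The main tools, Araki's eigenvalue
inequalities\cite{Ara90} and the Gibbs variational principle, are
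classical. The new observation is that the T-method and H-method energies
are the two ends of a single chain of eigenvalue inequalities, with the
exact spectrum in between. In Section III, we turn to Lennard-Jones
clusters, prove that the variances are finite, and determine the exact
asymptotic errors. Section IV summarizes the results and their
limitations. No new simulations are reported.

\section{Error bounds from the energy estimators}

We use mass-scaled coordinates $x\in\mathbb R^d$, so that the Hamiltonian
is the form sum $\hat H=\hat K+V$ with $\hat K=-\nabla^2/2$. In ordinary
units, $|\nabla V|^2$ stands for
$\sum_i(\hbar^2/m_i)(\partial V/\partial x_i)^2$. The only assumption made
in this section is the following.

\smallskip\noindent
(A) \emph{The potential is bounded from below and finite almost
everywhere. For each $t>0$, the function $e^{-tV}$ is continuous and
belongs to the Sobolev space $H^1(\mathbb R^d)$.}
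\smallskip

Here $e^{-tV}=0$ wherever $V=+\infty$. Additive constants play no role, so
we take $V\ge0$. The partition function $Z=\Tr e^{-\beta\hat H}$ is
bounded by the classical one\cite{Sim79} and is therefore finite. We write
$\varepsilon_1\le\varepsilon_2\le\cdots$ for the energy levels, $F$ and
$E$ for the free and average energies, and $\av{\cdot}$ for averages in
the state $\hat\varrho=e^{-\beta\hat H}/Z$.

The trapezoidal Trotter method with $P\ge1$ slices ($P=n+1$ in the
notation of PSDF) has time step $\tau=\beta/P$ and is defined by
\begin{equation}
\hat S_\tau=e^{-\tau V/2}e^{-\tau\hat K}e^{-\tau V/2},\qquad
Z_P=\Tr\hat S_\tau^P .
\end{equation}
We set $F_P=-\beta^{-1}\ln Z_P$ and $\hat\varrho_P=\hat S_\tau^P/Z_P$.
Averages $\av{\cdot}_P$ are taken over closed chains
$x_0,\ldots,x_{P-1},x_P=x_0$ with weight proportional to
$e^{-\mathcal A}$, where
\begin{equation}
\label{action}
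\mathcal A=\sum_{i=0}^{P-1}\left[\frac{|x_{i+1}-x_i|^2}{2\tau}
+\tau V(x_i)\right].
\end{equation}
Every bead $x_i$ is distributed according to the diagonal
$\varrho_P(x)$ of $\hat\varrho_P$. The T-method and H-method energies are
\begin{equation}
E^T_P=-\frac{\partial\ln Z_P}{\partial\beta},\qquad
E^H_P=\Tr(\hat H\hat\varrho_P),
\end{equation}
with the derivative taken at fixed $P$. We call $\Delta_P=E^H_P-E^T_P$ the
\emph{gap}.

The operator $\hat S_\tau$ is positive, injective, and of trace class. Let
$\phi_j$ be its real orthonormal eigenfunctions and $e^{-\tau\mu_j}$ its
eigenvalues, with $\mu_j=\mu_j(\tau)$ in nondecreasing order. The weights
$p_j=e^{-\beta\mu_j}/Z_P$ are then nonincreasing. We introduce a second
orthonormal system,
\[
\chi_j=e^{\tau\mu_j/2}e^{-\tau\hat K/2}e^{-\tau V/2}\phi_j ,
\]
and the numbers
\begin{equation}
\begin{split}
t_j&=\langle\chi_j|\hat K|\chi_j\rangle+\langle\phi_j|V|\phi_j\rangle,\\
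h_j&=\langle\phi_j|\hat K|\phi_j\rangle+\langle\phi_j|V|\phi_j\rangle .
\end{split}
\end{equation}
Appendix A shows that $E^T_P=\sum_jp_jt_j$ and $E^H_P=\sum_jp_jh_j$ are
finite and that
\begin{equation}
\label{gap}
\Delta_P=\frac{\tau^2}{8}\av{|\nabla V|^2}_P
\end{equation}
exactly. Force-squared terms of this kind are familiar from operator
estimators,\cite{Jan01} and we claim no novelty for Eq.~(\ref{gap}).

The same appendix proves the two inequalities on which the rest of the
paper depends. For every $k\ge1$ and every $s>0$,
\begin{equation}
\label{chain}
\sum_{j\le k}t_j\le\sum_{j\le k}\mu_j\le\sum_{j\le k}\varepsilon_j
\le\sum_{j\le k}h_j
\end{equation}
and
\begin{equation}
\label{tangent}
\sum_{j\le k}\mu_j(s)\le\sum_{j\le k}\mu_j
+\left(\frac{\tau}{s}-1\right)\sum_{j\le k}(\mu_j-t_j).
\end{equation}
If $q_j$ decreases to zero and $a_j\ge0$, then
$\sum_jq_ja_j=\sum_k(q_k-q_{k+1})\sum_{j\le k}a_j$. Consequently,
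Eqs.~(\ref{chain}) and (\ref{tangent}) remain true when the partial sums
are replaced by averages against any nonincreasing probability
distribution.

\subsection{The free energy and the density operator}

Let $U_P=\sum_jp_j\mu_j$. Averaging Eq.~(\ref{chain}) against $p_j$ gives
\begin{equation}
\label{U}
E^T_P\le U_P\le E^H_P .
\end{equation}
By the Gibbs principle, $F_P$ is the minimum of
$\sum_jq_j(\mu_j+\beta^{-1}\ln q_j)$ over probability distributions $q$.
The choice $q_j=e^{-\beta\varepsilon_j}/Z$, together with the middle
inequality of Eq.~(\ref{chain}), recovers the known bound $F_P\le F$.

Now consider the relative entropy
$D_P=\Tr\hat\varrho_P(\ln\hat\varrho_P-\ln\hat\varrho)$. We have
$\Tr\hat\varrho_P\ln\hat\varrho_P=\beta(F_P-U_P)$ and
$-\Tr\hat\varrho_P\ln\hat\varrho=\beta(E^H_P-F)$. Adding these and
rearranging, we find
\begin{equation}
\label{split}
\Delta_P=(U_P-E^T_P)+(F-F_P)+\beta^{-1}D_P .
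\end{equation}
All three terms are nonnegative, so none can exceed the gap. Together with
Pinsker's inequality\cite{Ohy93}
$\|\hat\varrho_P-\hat\varrho\|_1^2\le2D_P$, this proves our main result.
\emph{Under assumption} (A)\emph{, for every $P\ge1$ and $\beta>0$,}
\begin{equation}
\label{main}
F_P\le F\le F_P+E^H_P-E^T_P
\end{equation}
\emph{and}
\begin{equation}
\label{state}
\tfrac12\|\hat\varrho_P-\hat\varrho\|_1^2\le D_P
\le\beta\,(E^H_P-E^T_P).
\end{equation}

The two energies therefore cannot agree by accident. If $\beta\Delta_P$ is
small, then the average of every bounded operator $\hat O$, diagonal or
not, is correct to within $\|\hat O\|\sqrt{2\beta\Delta_P}$.
Equation~(\ref{main}) contains no factor that depends on the dimension, so
the gap per particle bounds the free-energy error per particle for a
system of any size. It is also optimal: Appendix B shows that \emph{for no
$P$ and $\beta$ can $\Delta_P$ be replaced by $c\Delta_P$ with a constant
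$c<1$ independent of the potential.}

For later use we record one more consequence. Take $s=\beta/Q$ in
Eq.~(\ref{tangent}), and use $p_j$ as the trial distribution in the Gibbs
principle for $F_Q$. For every $Q>P$, this yields
\begin{equation}
\label{twoP}
U_P-E^T_P\ge\frac{P}{Q-P}\,(F_Q-F_P).
\end{equation}

\subsection{Coordinate-diagonal operators}

The bound on averages that follows from Eq.~(\ref{state}) is of first
order in $\tau$. For a bounded Lipschitz function $O(x)$, the same
simulation provides a second-order bound. After a shift and a rescaling,
we may assume $|O|\le1/2$. We shall prove that \emph{under assumption}
(A)\emph{, for every $P\ge1$,}
\begin{equation}
\label{obs}
\left|\av{O}-\av{O}_P\right|\le\frac{e\beta\tau^2}{8}
\max_{\pm}\av{\left|\nabla V\pm\beta^{-1}\nabla O\right|^2}_P ,
\end{equation}
where $e=2.718\ldots$.

We use the comparison of even and odd beads found in
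Ref.~\onlinecite{Ye}. For a chain of $2Q$ beads, put
\[
Y=\frac{\beta}{2Q}\sum_i(-1)^iV(x_i).
\]
Multiplying the weight by $e^{\pm Y}$ removes the potential from one half
of the beads and doubles it on the other half. The free beads can then be
integrated out, and so
\begin{equation}
\label{cosh}
Z_Q=Z_{2Q}\av{\cosh Y}_{2Q}.
\end{equation}

Let an argument $\lambda$ indicate that $V$ has been replaced by
$V+\lambda O/\beta$, which again satisfies (A). Put
$\bar O=(2Q)^{-1}\sum_iO(x_i)$ and
$\tilde O=(2Q)^{-1}\sum_i(-1)^iO(x_i)$. By Eq.~(\ref{cosh}), the
difference $r_Q(\lambda)=Z_Q(\lambda)-Z_{2Q}(\lambda)$ equals
\[
r_Q(\lambda)=Z_{2Q}\av{e^{-\lambda\bar O}
\left[\cosh(Y+\lambda\tilde O)-1\right]}_{2Q},
\]
and hence
\[
r_Q'(0)=Z_{2Q}\av{\tilde O\sinh Y-\bar O(\cosh Y-1)}_{2Q}.
\]
Let $\lambda=\pm1$. Convexity gives
$\lambda\tilde O\sinh Y\le\cosh(Y+\lambda\tilde O)-\cosh Y$. Since
$|\bar O|\le1/2$, it follows that
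\[
\lambda r_Q'(0)\le e^{1/2}r_Q(\lambda)-\tfrac12r_Q(0).
\]

We sum this inequality over $Q=P,2P,4P,\ldots$. Appendix C shows that
$Z_Q(\lambda)\to Z(\lambda)$. The derivatives converge as well, because
these functions of $\lambda$ are convex and differentiable. With
$R(\lambda)=Z_P(\lambda)-Z(\lambda)$, the sum is
$\lambda R'(0)\le e^{1/2}R(\lambda)-R(0)/2$. Moreover,
$Z_P(\av O-\av O_P)=R'(0)+R(0)\av O$ and $R(0)\ge0$. Therefore,
\[
\lambda Z_P\left(\av O-\av O_P\right)\le e^{1/2}R(\lambda).
\]
Finally, Eqs.~(\ref{main}) and (\ref{gap}) for the perturbed potential
give
\begin{align*}
R(\lambda)&\le\beta Z_P(\lambda)\Delta_P(\lambda)\\
&\le e^{1/2}Z_P\frac{\beta\tau^2}{8}
\av{|\nabla V+\lambda\beta^{-1}\nabla O|^2}_P ,
\end{align*}
because the perturbation multiplies the weight of a chain by at most
$e^{1/2}$. This proves Eq.~(\ref{obs}).

\subsection{The total energy}

The Hamiltonian is unbounded, so the energy needs a separate argument. We
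use two more simulations with the same time step. Choose an integer
$1\le J<P$ and set $\theta=J/P$ and $\beta_\pm=(1\pm\theta)\beta$. Let
$E^T_\pm$, $E^H_\pm$, and $\Delta_\pm$ refer to the simulations with
$P\pm J$ slices at the inverse temperatures $\beta_\pm$. \emph{Under
assumption} (A)\emph{, the exact energy satisfies both}
\begin{equation}
\label{E1}
E^T_+-\Delta_P/\theta\le E\le E^H_-+\Delta_P/\theta
\end{equation}
\emph{and}
\begin{equation}
\label{E2}
E^T_P-B_-\le E\le E^H_P+B_+ ,
\end{equation}
\emph{where, with $\kappa_+=E^H_P-E^T_+$ and $\kappa_-=E^H_--E^T_P$,}
\begin{equation}
B_\pm=\frac{e^{\pm2\theta-1}}{\theta(1\pm\theta)}\,
e^{\beta(\Delta_P+\theta\kappa_\pm)}\,\Delta_\pm .
\end{equation}
Only T-method and H-method energies appear in these formulas.
Equation~(\ref{E1}) is extensive and suits large systems. For a fixed
system and fixed $\theta$, the width of the interval in Eq.~(\ref{E2}) is
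proportional to the gaps.

To prove them, define $Z_\tau(b)=\sum_je^{-b\mu_j}$ for $b\ge\tau$. The
function $-\partial_b\ln Z_\tau(b)$ is nonincreasing, and Eq.~(\ref{U})
bounds it whenever $b$ is a multiple of $\tau$. Thus
\begin{equation}
\label{Zpm}
Z_\tau(\beta_+)\le Z_Pe^{-\theta\beta E^T_+},\qquad
Z_\tau(\beta_-)\le Z_Pe^{\theta\beta E^H_-}.
\end{equation}
On the other hand, Eq.~(\ref{main}) and the convexity of $\ln Z(b)$ give
\[
Z_\tau(\beta_\pm)\ge Z(\beta_\pm)\ge Z(\beta)e^{\mp\theta\beta E}
\ge Z_Pe^{-\beta\Delta_P\mp\theta\beta E}.
\]
Comparison with Eq.~(\ref{Zpm}) proves Eq.~(\ref{E1}).

For Eq.~(\ref{E2}), write $y_+=\max(y,0)$. We have
$\sum_j(y-\mu_j)_+=\max_{k\ge0}\sum_{j\le k}(y-\mu_j)$, and likewise for
the $\varepsilon_j$. Equation~(\ref{chain}) therefore implies
\[
\Phi(y)=\sum_j(y-\mu_j)_+-\sum_j(y-\varepsilon_j)_+\ge0 .
\]
Integrating term by term, we obtain
\begin{equation}
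\label{laplace}
\Gamma(b)\equiv Z_\tau(b)-Z(b)=b^2\int_0^\infty e^{-by}\Phi(y)\,dy .
\end{equation}
Because $\Phi$ is nonnegative, the derivative of $\Gamma$ can be bounded
by its values. With $y_0=U_P+2/\beta$,
\begin{align*}
Z(\beta)(E-U_P)&=\Gamma'(\beta)+U_P\Gamma(\beta)\\
&=\beta^2\int_0^\infty(y_0-y)e^{-\beta y}\Phi(y)\,dy .
\end{align*}
We apply the inequality $z\le e^{z-1}$ to $z=\pm\theta\beta(y_0-y)$ and
find
\[
\pm Z(\beta)(E-U_P)\le\frac{\beta}{e\theta\beta_\pm^2}\,
e^{\pm\theta\beta y_0}\,\Gamma(\beta_\pm).
\]
Equation~(\ref{main}) gives
$\Gamma(\beta_\pm)\le\beta_\pm\Delta_\pm Z_\tau(\beta_\pm)$ and
$Z(\beta)\ge Z_Pe^{-\beta\Delta_P}$. Inserting these bounds and using
Eqs.~(\ref{Zpm}) and (\ref{U}), we arrive at $\pm(E-U_P)\le B_\pm$. One
more use of Eq.~(\ref{U}) proves Eq.~(\ref{E2}).

The proofs of Eqs.~(\ref{main}), (\ref{state}), (\ref{E1}), and
(\ref{E2}) involve only operators that commute with permutations of
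identical particles. These four results hold for bosons and fermions as
well, with all traces restricted to the appropriate subspace.

\section{Lennard-Jones clusters}

We now show that the bounds have the correct order for realistic singular
interactions. The particles are distinguishable, and after the addition of
a constant the potential is assumed to satisfy the following condition.

\smallskip\noindent
(B) \emph{The map $V:\mathbb R^d\to[1,\infty]$ is continuous. It is finite
on a set $\Omega$ of full measure and twice continuously differentiable
there. For some $c,C,\gamma>0$ and $0<\alpha<1/2$, it obeys on $\Omega$}
\begin{equation}
\label{B}
V(x)\ge c|x|^\gamma,\qquad|\nabla V(x)|\le CV(x)^{1+\alpha}.
\end{equation}

Under (B), the function $e^{-tV}$ is Lipschitz, and it is square
integrable together with its gradient. Hence (B) implies (A).

The cluster model of PSDF consists of Lennard-Jones pair terms and a
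confining term proportional to $\sum_i|\mathbf r_i-\mathbf R_{cm}|^{20}$.
The center of mass moves freely and is treated exactly by the Trotter
formula, so we remove it and take $d=3N-3$. After a shift, $V$ is bounded
below by a positive multiple of
\[
1+\sum_{i<j}r_{ij}^{-12}+\sum_i|\mathbf r_i-\mathbf R_{cm}|^{20},
\]
while $|\nabla V|$ is bounded above by a multiple of the same expression
with exponents $-13$ and $19$. Thus (B) holds with $\alpha=1/12$.

In this section, all constants and remainders are uniform for $\beta$ in
compact subsets of $(0,\infty)$. They may depend on the potential and on
$d$.

\subsection{Moments of the estimating functions}

Appendix C proves that, with constants independent of $P$,
\begin{equation}
\label{decay}
\varrho_P(x)\le C'\exp\left[-c'V(x)^{1/2-\alpha}\right].
\end{equation}
By Eq.~(\ref{B}), all moments of $V(x_i)$, $|\nabla V(x_i)|$, and $|x_i|$
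are then bounded uniformly in $P$. In particular, $\Delta_P=O(P^{-2})$.
\emph{Under assumption} (B)\emph{, the error bounds in
Eqs.}~(\ref{main}) \emph{and} (\ref{obs}) \emph{are therefore
$O(P^{-2})$, as is that in Eq.}~(\ref{E2}) \emph{if $\theta$ stays away
from $0$ and $1$.} Equation~(\ref{state}) shows that $\varrho_P$ converges
in $L^1$ to the exact coordinate distribution, which consequently obeys
Eq.~(\ref{decay}) too. Splitting the integral into regions of bounded and
of large $V$, we conclude that
\begin{equation}
\label{gapasym}
\Delta_P=\frac{\tau^2}{8}G(\beta)+o(\tau^2),\qquad
G(\beta)=\av{|\nabla V|^2}.
\end{equation}

With $u_i=i/P$ and trapezoidal weights $\omega_i$, the estimating
functions of PSDF are
\begin{align*}
\mathcal E^T={}&\frac{d}{2\beta}+\sum_{i=0}^{P}\omega_i
\left[V(x_i)+\frac{x_i-x_0}{2}\cdot\nabla V(x_i)\right],\\
\mathcal E^H={}&\frac{d}{2\beta}+V(x_0)\\
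&+\frac{\beta^2}{4}\sum_{i,j=0}^P\omega_i\omega_j(u_i-u_j)^2\,
\nabla V(x_i)\cdot\nabla V(x_j).
\end{align*}
The weights sum to one and all beads have the same distribution. The
Minkowski and H\"older inequalities now show that \emph{under assumption}
(B)\emph{, every moment of $\mathcal E^T$ and $\mathcal E^H$ is bounded
uniformly in $P$.} The argument also applies to the exact Feynman-Kac
measure, with integrals in place of sums, since all points of the path
again have the same distribution (Appendix A of Ref.~\onlinecite{PSDF}).
This establishes the finite variance of the limiting estimators, which are
common to all random series, for the potential that PSDF simulated.

The gap is best measured through Eq.~(\ref{gap}) rather than by
subtraction. The function
\begin{equation}
\label{gapest}
\mathcal D=\frac{\tau^2}{8P}\sum_{i=0}^{P-1}|\nabla V(x_i)|^2
\end{equation}
has mean $\Delta_P$ and standard deviation $O(P^{-2})$, so its relative
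variance stays bounded as $P$ grows. It uses only the forces already
needed for $\mathcal E^T$.

\subsection{Asymptotic errors}

We prove that \emph{under assumption} (B)\emph{, as $P\to\infty$,}
\begin{align}
F-F_P&=\frac{\tau^2}{24}\,G+o(\tau^2),\label{asF}\\
E^H_P-E&=-\frac{\tau^2}{24}\,\beta G'+o(\tau^2),\label{asH}\\
E^T_P-E&=-\frac{\tau^2}{24}\,(3G+\beta G')+o(\tau^2),\label{asT}
\end{align}
where $G'=dG/d\beta$. The coefficients are those expected from formal
expansions.\cite{Tak84,Fye86,Pre04} The derivation of the convergence
constant in Ref.~\onlinecite{Pre04}, for instance, rests on a theorem that
is explicitly left unproved. Our contribution is a proof that covers
singular potentials. Since $G>0$, Eqs.~(\ref{gapasym}) and (\ref{asF})
imply that Eq.~(\ref{main}) overestimates the error by a factor that tends
to three.

Write $\delta_P=F-F_P$. Equation~(\ref{split}) and Eq.~(\ref{twoP}) with
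$Q=P+1$ give $(P+1)\delta_P-P\delta_{P+1}\le\Delta_P$. We divide by
$P(P+1)$ and sum the telescoping series, with the result
\begin{equation}
\label{upper}
\delta_P\le P\sum_{Q\ge P}\frac{\Delta_Q}{Q(Q+1)}
=\frac{\tau^2}{24}G+o(\tau^2).
\end{equation}

For the opposite inequality, we return to Eq.~(\ref{cosh}) with $Q\ge2$
and time step $s=\beta/2Q$. Let $f$ be a smooth vector field with compact
support in $\Omega$, write $f_i=f(x_i)$, and set
\[
W_i=f_i\cdot\nabla_i\mathcal A-(\nabla\cdot f)(x_i),\qquad
W=\sum_i(-1)^iW_i .
\]
Integration by parts in $x_i$ gives
$\av{W_i\Psi}_{2Q}=\av{f_i\cdot\nabla_i\Psi}_{2Q}$. The choice $\Psi=Y$
yields $\av{WY}_{2Q}=\beta\av{f\cdot\nabla V}_{2Q}$. The choice $\Psi=W_j$
shows that $\av{W_iW_j}_{2Q}$ vanishes unless the beads coincide or are
neighbors, and that
\begin{align*}
\av{W_iW_{i+1}}_{2Q}&=-s^{-1}\av{f_i\cdot f_{i+1}}_{2Q},\\
\av{W_i^2}_{2Q}&=\av{\frac2s|f|^2+s\,f\cdot V''f
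+\operatorname{tr}\left[(f')^2\right]}_{2Q}.
\end{align*}
Here $V''$ is the Hessian, $f'$ is the Jacobian, and the last line uses a
second integration by parts. It follows that
\[
\av{W^2}_{2Q}\le\frac{4\beta}{s^2}\left(\av{|f|^2}_{2Q}+C_fs\right),
\]
where $C_f$ does not depend on $Q$. Averaging the inequality
$Y^2\ge s^2YW/2-s^4W^2/16$, we obtain
\[
\av{Y^2}_{2Q}\ge\frac{\beta s^2}{4}
\left(\av{|\nabla V|^2-|\nabla V-f|^2}_{2Q}-C_fs\right).
\]
By Eq.~(\ref{decay}), $f$ can be chosen to make
$\av{|\nabla V-f|^2}_{2Q}$ arbitrarily small for all $Q$ at once. Since
$\cosh Y\ge1+Y^2/2$, we conclude that
\[
F_{2Q}-F_Q\ge\frac{\beta^2}{32Q^2}\left[G-o(1)\right].
\]
Summation over $Q=P,2P,4P,\ldots$ gives
$\delta_P\ge\tau^2G/24-o(\tau^2)$. With Eq.~(\ref{upper}), this proves
Eq.~(\ref{asF}).

Next, Eq.~(\ref{split}) gives
$U_P-E^T_P\le\Delta_P-\delta_P=\tau^2G/12+o(\tau^2)$.
Equation~(\ref{twoP}) with $Q=\lceil(1+\eta)P\rceil$ gives
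\[
\liminf_{P\to\infty}\frac{U_P-E^T_P}{\tau^2}\ge
\frac{G}{24}\,\frac{1-(1+\eta)^{-2}}{\eta}.
\]
Letting $\eta\downarrow0$, we find
\begin{equation}
\label{UT}
U_P-E^T_P=\frac{\tau^2}{12}G+o(\tau^2).
\end{equation}

It remains to compare $U_P$ with $E$. By Eq.~(\ref{laplace}), the function
$g_\tau(b)=\Gamma(b)/(\tau b)^2$ is convex. By Eq.~(\ref{asF}), it
approaches $g(b)=Z(b)G(b)/24b$ uniformly on the multiples of $\tau$ in
$[\beta/2,2\beta]$. The function $g$ is analytic, because
\begin{equation}
\label{series}
Z(b)G(b)=\sum_je^{-b\varepsilon_j}G_j
\end{equation}
converges for every $b>0$, where $G_j$ is the expectation of
$|\nabla V|^2$ in the $j$th eigenstate of $\hat H$. Now $g_\tau'(\beta)$
lies between the backward and forward difference quotients of step
$\tau\lfloor\eta P\rfloor$. Letting $P\to\infty$ and then
$\eta\downarrow0$ shows that $g_\tau'(\beta)\to g'(\beta)$. The identity
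$Z_P(E-U_P)=\Gamma'(\beta)+E\,\Gamma(\beta)$ then gives
\[
E-U_P=\frac{\tau^2}{24}(G+\beta G')+o(\tau^2).
\]
Together with Eqs.~(\ref{UT}) and (\ref{gapasym}), this proves
Eqs.~(\ref{asH}) and (\ref{asT}).

\subsection{Discussion of the published averages}

Table~\ref{tab} lists the trapezoidal Trotter energies that PSDF reported
for $(\mathrm H_2)_{22}$ at 6~K, along with their differences. The gaps
are positive, as Eq.~(\ref{gap}) requires. By Eq.~(\ref{main}), they are
upper bounds on the free-energy error. At the confidence level of the
published error bars, the free energy for $P=128$ lies at most
0.73~K/molecule below the exact one. This conclusion uses that row alone
and involves no extrapolation. For $P=256$, the difference is no larger
than its statistical error, which is the situation that
Eq.~(\ref{gapest}) avoids.

\begin{table}[tb]
\caption{Energies of $(\mathrm H_2)_{22}$ in K/molecule, taken from
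Table III of Ref.~\onlinecite{PSDF}. The error quoted for the gap is the
sum of the two published error bars.}
\label{tab}
\begin{tabular}{rccc}
\hline\hline
$P$ & $E^T_P$ & $E^H_P$ & $\Delta_P$\\
\hline
32  & $-22.95\pm0.04$ & $-16.86\pm0.11$ & $6.09\pm0.15$\\
64  & $-19.55\pm0.04$ & $-17.66\pm0.10$ & $1.89\pm0.14$\\
128 & $-18.29\pm0.04$ & $-17.70\pm0.10$ & $0.59\pm0.14$\\
256 & $-17.86\pm0.04$ & $-17.71\pm0.11$ & $0.15\pm0.15$\\
\hline\hline
\end{tabular}
\end{table}

The converged energy of PSDF is $-17.69\pm0.02$~K/molecule. At $P=64$, the
H-method already agrees with it, while the T-method is off by almost
2~K/molecule. PSDF suggested a variational origin for this behavior and
left its resolution open. Equations~(\ref{asH}) and (\ref{asT}) give the
answer at leading order. The T-method error contains the mean-square force
$G$, which zero-point motion keeps positive at zero temperature. The
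H-method error contains only $\beta G'$. By Eq.~(\ref{series}), this
quantity is $O(\beta e^{-\beta\nu})$ as $\beta\to\infty$, where $\nu$ is
the lowest nonzero excitation energy. The leading error of the H-method
thus disappears exponentially fast as the thermal motion freezes out.

\section{Conclusions}

For the trapezoidal Trotter method, the consistency check proposed by PSDF
is a sufficient convergence criterion. The difference between the H-method
and T-method energies bounds the free-energy error with the best possible
constant, and it bounds the distance to the exact quantum state. The same
simulation gives second-order bounds for coordinate averages, and two
further simulations with the same time step give one for the energy. None
of these bounds requires global information about derivatives of the
potential, or an assumption that $P$ is in the asymptotic regime. For
Lennard-Jones clusters, the estimators have uniformly bounded moments and
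the free-energy bound is asymptotically within a factor of three of the
true error.

The results have three limitations. They concern exact averages at finite
$P$, so Monte Carlo errors must be added separately. Equations
(\ref{state}), (\ref{obs}), and (\ref{E2}) are useful only when
$\beta\Delta_P$ is small for the whole system, whereas Eqs.~(\ref{main})
and (\ref{E1}) are useful per particle. Finally, Eq.~(\ref{chain}) relies
on the form of $\hat S_\tau$. We have not proved an analogous bound for
the reweighted methods or for fourth-order factorizations.

\appendix

\section{}

This appendix proves Eqs.~(\ref{gap})--(\ref{tangent}). Let
$\hat M_\tau=e^{-\tau\hat K/2}e^{-\tau V/2}$, so that
$\hat S_\tau=\hat M_\tau^\dagger\hat M_\tau$ and
\[
\hat M_\tau\phi_j=e^{-\tau\mu_j/2}\chi_j,\qquad
\hat M_\tau^\dagger\chi_j=e^{-\tau\mu_j/2}\phi_j .
\]
The squared Hilbert-Schmidt norm of $\hat M_\tau$ is
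$(2\pi\tau)^{-d/2}\int e^{-\tau V}dx<\infty$. The factorization
$\hat M_\tau=e^{-(\tau-s)\hat K/2}\hat M_se^{-(\tau-s)V/2}$ with
$0<s<\tau$ shows that $\hat M_\tau$ is differentiable in this norm, with
$\hat M_\tau'=-(\hat K\hat M_\tau+\hat M_\tau V)/2$.

Put $A=e^{-\tau V/2}$ and $\psi_j=e^{\tau\mu_j}e^{-\tau\hat K}A\phi_j$.
Then $\phi_j=A\psi_j$, and $\psi_j$ and all its derivatives are bounded
and square integrable. Thus $\phi_j$ and $A\phi_j$ belong to $H^1$, and
$V\phi_j$ is square integrable. We may therefore compute
\begin{equation}
\label{deriv}
\langle\chi_j|\hat M_\tau'|\phi_j\rangle=-\tfrac12e^{-\tau\mu_j/2}\,t_j .
\end{equation}
It follows that
$\partial_\beta Z_P=\Tr(\hat S_\tau^{P-1}\hat S_\tau')
=-\sum_je^{-\beta\mu_j}t_j$, which is the stated formula for $E^T_P$.
Furthermore,
\begin{align*}
\langle\chi_j|\hat K|\chi_j\rangle
&=\langle A\phi_j|\hat K|\psi_j\rangle
=\frac12\int\nabla(A^2\psi_j)\cdot\nabla\psi_j\,dx,\\
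\langle\phi_j|\hat K|\phi_j\rangle&=\frac12\int|\nabla(A\psi_j)|^2dx .
\end{align*}
Subtraction gives
\[
h_j-t_j=\frac12\int|\nabla A|^2\psi_j^2\,dx
=\frac{\tau^2}{8}\int|\nabla V|^2\phi_j^2\,dx ,
\]
and averaging against $p_j$ gives Eq.~(\ref{gap}). The average is finite
by (A), because $\hat S_\tau^P\le\hat S_\tau$ and the diagonal of
$\hat S_\tau$ is $(2\pi\tau)^{-d/2}e^{-\tau V}$.

We turn to the inequalities. The middle one in Eq.~(\ref{chain}) is a
known consequence of Araki's inequality,\cite{Ara90} and the first is an
infinitesimal form of that inequality. We give a direct proof, which also
yields Eq.~(\ref{tangent}). It uses antisymmetric tensor powers and
complex interpolation, both standard in this subject.\cite{Ara90,Sut17}

The norm of the $k$th antisymmetric power $\wedge^k\hat M_s$ is the
product of the $k$ largest singular values of $\hat M_s$. Hence
\[
L(s)\equiv-2\ln\|\wedge^k\hat M_s\|=s\sum_{j\le k}\mu_j(s)\ge0 .
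\]
The family $\hat M_z$ is bounded and analytic for
$\operatorname{Re}z>0$. Since
$\hat M_{s+iy}=e^{-iy\hat K/2}\hat M_se^{-iyV/2}$, the norm
$\|\wedge^k\hat M_z\|$ depends only on $\operatorname{Re}z$. Hadamard's
three-lines theorem shows that $L$ is concave.

For $s$ near $\tau$, define
\[
\tilde L(s)=-2\ln\det\left[\langle\chi_i|\hat M_s|\phi_j\rangle
\right]_{i,j\le k},
\]
where $\chi_i$ and $\phi_j$ are kept fixed. The determinant is a matrix
element of $\wedge^k\hat M_s$ between unit vectors. Thus $\tilde L\ge L$,
with equality at $s=\tau$. The matrix is diagonal at $s=\tau$, so
Eq.~(\ref{deriv}) gives $\tilde L'(\tau)=\sum_{j\le k}t_j$. This number
must lie between the right and left derivatives of $L$ at $\tau$. By
concavity,
\[
L(s)\le L(\tau)+(s-\tau)\sum_{j\le k}t_j\qquad\text{for all }s>0 .
\]
Division by $s$ gives Eq.~(\ref{tangent}). Letting $s\downarrow0$ and
using $L\ge0$ gives the first inequality of Eq.~(\ref{chain}).

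Because $L$ is concave and nonnegative, $L(s)/s$ is nonincreasing.
Therefore $\|\wedge^k\hat S_{\tau/n}^n\|=e^{-nL(\tau/n)}\le e^{-L(\tau)}$.
Kato's product formula,\cite{Kat78} valid for nonnegative self-adjoint
operators with a densely defined form sum, states that
$\hat S_{\tau/n}^n\to e^{-\tau\hat H}$ strongly. The norm cannot increase
in a strong limit, so $\|\wedge^ke^{-\tau\hat H}\|\le e^{-L(\tau)}$. This
is the second inequality of Eq.~(\ref{chain}). The third is the
Rayleigh-Ritz principle for the orthonormal trial functions
$\phi_1,\ldots,\phi_k$.

\section{}

This appendix shows that the constant in Eq.~(\ref{main}) is optimal. Fix
$P$ and $\beta$, and take $d=1$. Let $A_0(x)=\cos(\pi x/\ell)$ for
$|x|\le\ell/2$ and $A_0(x)=0$ elsewhere. For $0<\eta<1$, put
\[
A_\eta=\max\left(A_0,\eta e^{-x^2}\right),\qquad
V=-\frac2\tau\ln A_\eta .
\]
This potential is nonnegative and satisfies (A). With
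$w=(2\pi\tau)^{-P/2}\exp[-\sum_i(x_{i+1}-x_i)^2/2\tau]$, we have
\begin{align*}
Z_P&=\int w\prod_{i=0}^{P-1}A_\eta(x_i)^2\,d^Px,\\
Z_P\Delta_P&=\frac12\int w\,A_\eta'(x_0)^2
\prod_{i=1}^{P-1}A_\eta(x_i)^2\,d^Px .
\end{align*}
As $\eta\downarrow0$, $A_\eta\to A_0$ in $H^1$. Since $w$ is bounded, both
integrals converge to their values for $A_0$. When all beads lie in the
support of $A_0$, $w=(2\pi\tau)^{-P/2}[1+O(\ell^2)]$. For small $\ell$,
the limits therefore satisfy
\[
F_P=O(|\ln\ell|),\qquad
\Delta_P=\frac{\pi^2}{2\ell^2}\left[1+O(\ell^2)\right].
\]
Meanwhile, $V$ increases to $+\infty$ outside the interval. By the
Feynman-Kac formula, the limit of $Z$ is at most the partition function
$\sum_{n\ge1}e^{-\beta\pi^2n^2/2\ell^2}$ of a particle in a box. The limit
of $F$ is thus at least $\pi^2/2\ell^2-o(1)$ as $\ell\downarrow0$. Taking
$\eta\downarrow0$ and then $\ell\downarrow0$ gives
$(F-F_P)/\Delta_P\to1$.

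\section{}

This appendix proves the convergence of $Z_P$ and Eq.~(\ref{decay}). Let
$\xi_t$, $0\le t\le\beta$, be a $d$-dimensional Brownian bridge that
starts and ends at the origin. Then
\begin{equation}
\label{bridge}
Z_P\varrho_P(x)=(2\pi\beta)^{-d/2}\,
\mathbb E\,e^{-\tau\sum_{i=0}^{P-1}V(x+\xi_{i\tau})}.
\end{equation}

Assume first (A). By continuity and Fatou's lemma, the lower limit of the
Riemann sum is at least $\int_0^\beta V(x+\xi_t)\,dt$. The exponential is
bounded by one. The Feynman-Kac formula then shows that the integral of
Eq.~(\ref{bridge}) over any ball $|x|\le r$ has upper limit at most $Z$.
By Jensen's inequality applied to the sum over $i$, the integral over
$|x|>r$ is at most
\[
(2\pi\beta)^{-d/2}\,\mathbb E\int_{|y|>r-\max_t|\xi_t|}
e^{-\beta V(y)}\,dy .
\]
This does not depend on $P$ and tends to zero as $r\to\infty$. Since
$Z_P\ge Z$, we conclude that $Z_P\to Z$.

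Now assume (B). We adapt to discrete time the path-confinement argument
used for the decay of eigenfunctions.\cite{Car78} By Eq.~(\ref{B}), the
function $V^{-\alpha}$, which vanishes outside $\Omega$, is Lipschitz on
$\mathbb R^d$ with some constant $\Lambda$. Fix $x\in\Omega$ and set
\[
v=V(x),\quad r=\frac{2^\alpha-1}{\Lambda}\,v^{-\alpha},\quad
t_0=\min\left(\frac\beta2,\frac{r}{\sqrt v}\right).
\]
Then $V\ge v/2$ on the ball of radius $r$ about $x$. The number of indices
$0\le i<P$ with $i\tau\le t_0$ is
$\lfloor t_0/\tau\rfloor+1\ge t_0/\tau$. If $|\xi_t|\le r$ for all
$t\le t_0$, the exponential in Eq.~(\ref{bridge}) is therefore at most
$e^{-t_0v/2}$, whatever the value of $P$.

On $[0,\beta/2]$, the law of the bridge has a density of at most $2^{d/2}$
with respect to that of Brownian motion. The Gaussian maximal inequality,
applied to each coordinate, bounds the probability of leaving the ball by
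time $t_0$ by $2^{d/2+1}d\exp[-r^2/(2d\,t_0)]$. Since $v\ge1$, both $t_0v$
and $r^2/t_0$ are bounded below by a constant multiple of
$v^{1/2-\alpha}$. Adding the two contributions and using $Z_P\ge Z>0$
proves Eq.~(\ref{decay}).

\end{document}
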